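\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Splitting algebras and Cohen--Macaulay posets]
{Splitting algebras are Koszul exactly when \\ their posets are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra $Q_n$ of pseudo-roots of a noncommutative polynomial, known to be Koszul,
is the splitting algebra of the Boolean lattice. We compute the Yoneda algebra of the
splitting algebra of every finite ranked poset with a least element, and deduce that the
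splitting algebra is Koszul if and only if the poset is Cohen--Macaulay.
We also prove that $Q_n$ has a quadratic Groebner basis and embeds in the free skew field,
and that its quotients associated to graphs need not be Koszul.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field; all homology is taken with coefficients in $k$.
The algebra $Q_n$ of Gelfand, Retakh, and Wilson~\cite{grw} has generators $x_{B,i}$, where
$B\subset I_n=\{1,\dots,n\}$ and $i\in I_n\sm B$, and relations
$$
 (1-tx_{B\cup i,j})(1-tx_{B,i})=(1-tx_{B\cup j,i})(1-tx_{B,j}),
$$
where $t$ is a central variable. Piontkovski~\cite{pi1} and, independently, Serconek and Wilson~\cite{sw}
proved that $Q_n$ is Koszul. Our purpose is to find the exact range of this theorem among splitting algebras,
and to strengthen it for $Q_n$ itself.

Let $\Gamma$ be a finite poset with a strictly increasing function $x\mapsto|x|\in\Z$.
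Its {\it splitting algebra} $A(\Gamma)$ is generated by the coefficients of the polynomials
$$
 P_{xy}(t)=1+\sum_{j=1}^{|x|-|y|}p_{xy}^{(j)}t^j,\qquad x>y,\quad \deg p^{(j)}_{xy}=j,
$$
subject to $P_{xy}P_{yz}=P_{xz}$. In the usual setting, $\Gamma$ is {\it ranked}
(that is, $|x|-|y|=1$ whenever $x$ covers $y$) and has a least element. Then $A(\Gamma)$ is the
algebra of~\cite{grsw}, and the Boolean lattice gives $Q_n$. More general ranks appear in~\cite{rw}.
We call $\Gamma$ {\it Cohen--Macaulay} if its open intervals satisfy
$\tH_{p-2}((y,x))=0$ for $p\ne|x|-|y|$. As usual, $\tH_{-1}(\es)=k$.

Cassidy, Phan, and Shelton~\cite{cps} showed that $A(\Gamma)$ is Koszul for face posets of regular
CW complexes, but not for all posets. Kloefkorn and Shelton~\cite{ks} extended the positive result
to Cohen--Macaulay posets. Shelton~\cite{sh} then computed the cohomology of the associated graded
algebra $\gr A(\Gamma)$ of the rank filtration, and proved that $\gr A(\Gamma)$ is Koszul if and only if
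$\Gamma$ is Cohen--Macaulay. For $A(\Gamma)$ itself this gives only an upper bound on the cohomology
and a sufficient condition for Koszulity. Indeed, an example in~\cite{sh} shows that the spectral sequence relating the
two algebras need not degenerate.

We work with $A(\Gamma)$ directly. Let $\Delta$ be the order complex of $\Gamma$.
The {\it span} of a chain $x_0>\dots>x_p$ is $|x_0|-|x_p|$, and $\Delta_{<j}\subset\Delta$ denotes the
subcomplex of chains of span less than $j$.

\begin{theorem}
\label{t-ext}
Suppose that $\Gamma$ has a least element. Then for all $j\ge1$ and all $p$
$$
 \ext^{p,j}_{A(\Gamma)}(k,k)\simeq H^p(\Delta,\Delta_{<j})\simeq\tH^{p-1}(\Delta_{<j}).
$$
The Yoneda product is the cup product
$$
 H^p(\Delta,\Delta_{<i})\otimes H^q(\Delta,\Delta_{<j})\to H^{p+q}(\Delta,\Delta_{<i+j}).
$$
\end{theorem}

\begin{theorem}
\label{t-kos}
If $\Gamma$ has a least element, then $A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen--Macaulay.
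More generally, if $\Delta$ is connected and $H^1(\Delta)=0$, then $A(\Gamma)$ is Koszul if and only if
$\Gamma$ is Cohen--Macaulay and $\tH_*(\Delta)=0$.
\end{theorem}

\begin{cor}
\label{c-gd}
If $\Gamma$ has a least element and is not a single point, then the global dimension of $A(\Gamma)$ is the largest $p$
such that $\tH_{p-2}((y,x))\ne0$ for some $y<x$.
\end{cor}

For the Boolean lattice, $\Delta_{<j}$ triangulates the $(j-1)$-skeleton of the $n$-cube, so we recover
the theorem of~\cite{pi1,sw} and the global dimension $n$. In this case more is true.
The Groebner basis of~\cite{pi1} has elements of degree up to $n$, but in other generators
there is a quadratic one. It leads to the injectivity of the map to the free skew field constructed in~\cite{grw},
of which we know no earlier proof.

\begin{theorem}
\label{t-qn}
The algebra $Q_n$ has a quadratic Groebner basis. It is a domain, and its natural homomorphism
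to the free skew field on $n$ generators is injective.
\end{theorem}

A second family containing $Q_n$ consists of its quotients $Q(G)$ associated to simplicial
complexes $G$~\cite{ggr}. Retakh asked which of them are Koszul.
Piontkovski~\cite{pi2}, extending work of Nacin, proved Koszulity for graphs in which no two triangles meet,
and expressed the hope that it holds for all complexes. This fails already for graphs.

\begin{theorem}
\label{t-graph}
Over any field, the algebra $Q(K_{3,3,3})$ of the complete tripartite graph is not Koszul.
\end{theorem}

\section{Koszulity}

For a connected graded algebra $A$, we write $\tor^A_{p,j}$ for the part of internal degree $j$ of
$\tor^A_p(k,k)$. It is dual to $\ext_A^{p,j}(k,k)$ and vanishes for $p>j$.
Koszulity of $A$ means that it vanishes for $p<j$ as well; see~\cite{pp}.

\subsection{A free differential graded model of $A(\Gamma)$}

If two cochains on $\Delta$ vanish on $\Delta_{<a}$ and on $\Delta_{<b}$ respectively, then their
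Alexander--Whitney product vanishes on $\Delta_{<a+b}$, because spans add. Hence
$$
 \mathcal E=k\oplus\bigoplus_{j\ge1}C^*(\Delta,\Delta_{<j})
$$
is a differential graded algebra with an internal grading by $j$.
Let $D$ be the cobar construction of the dual coalgebra $\mathcal E^*$.
Explicitly, $D$ is the free algebra on the {\it letters} $[x_0,\dots,x_p]_j$, where $x_0>\dots>x_p$ and
$1\le j\le|x_0|-|x_p|$. Such a letter has homological degree $p-1$ and internal degree $j$, and
\begin{equation}
\label{e-d}
\begin{split}
 d[x_0,\dots,x_p]_j={}&-\sum_{i=0}^p(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_p]_j\\
 &+\sum_{i=1}^{p-1}(-1)^i\sum_{a+b=j}[x_0,\dots,x_i]_a\,[x_i,\dots,x_p]_b .
\end{split}
\end{equation}
Here a symbol is zero if its subscript is not between $1$ and the span of its chain.
Put $P_{xy}=1+\sum_j[x,y]_jt^j$. Then $d[x,y,z]_j$ is the coefficient of $t^j$ in $P_{xz}-P_{xy}P_{yz}$, so
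$H_0(D)=A(\Gamma)$.

\begin{prop}
\label{p-model}
If $\Gamma$ has a least element $*$, then $H_q(D)=0$ for all $q>0$.
\end{prop}

\begin{proof}
The algebra $D$ is finite-dimensional in each internal degree. So it is sufficient to prove the vanishing
after passing to an associated graded complex, or to a page of a spectral sequence.

{\it Step 1.} The {\it level} of the letter $[x_0,\dots,x_p]_j$ is $c=|x_0|-j$.
The elements $x_i$ with $|x_i|>c$ form its {\it head}, and the others form its {\it tail}. Both are nonempty.
Let $\nu$ be the size of the head, and let
$$
 \omega=|x_0|+(|x_0|-1)+\dots+(|x_0|-j+1);
$$
this is the weight of the rank filtration used in~\cite{sh}. Extend $\omega$ and $\nu$ additively to words.
The nonzero terms of~(\ref{e-d}) behave as follows.

\begin{itemize}
\item Deleting $x_0$ lowers $\omega$.
\item Deleting another element of the head preserves $\omega$ and lowers $\nu$.
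\item Deleting an element of the tail preserves $\omega$ and $\nu$. (If it is the only element of the tail, the term is zero.)
\item A product term lowers $\omega$ by $b(|x_0|-|x_i|-a)\ge0$. So it preserves $\omega$ exactly when
$a=|x_0|-|x_i|$. In this case $x_i$ is in the head, since $b\ge1$. The first factor has level $|x_i|$,
head $x_0,\dots,x_{i-1}$, and tail $x_i$. The second factor has level $c$, the rest of the head, and the original tail.
Thus $\nu$ is preserved too.
\end{itemize}

Filter $D$ by the pairs $(\omega,\nu)$, ordered lexicographically. The associated graded differential is
$d'+d''$, where $d'$ deletes an element of a tail and $d''$ cuts a head as in the last item.
Since $d'$ preserves the length of words and $d''$ raises it by one, there is a spectral sequence with
$E^1=H(D,d')$ and first differential $d''$.

{\it Step 2.} Fix a level $c\ge|*|$ and a head $x_0>\dots>x_h$ with $|x_h|>c$. The possible tails are
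the nonempty chains of the poset $\{y<x_h: |y|\le c\}$, and $d'$ is its simplicial boundary up to sign.
This poset has the least element $*$. Its homology is therefore spanned by the common class of all
one-element tails, which we denote by $\la x_0,\dots,x_h\ra_c$. By the K\"unneth formula, $E^1$ is the free algebra
on these classes. The class $\la x_0,\dots,x_h\ra_c$ has homological degree $h$, and
$$
 d''\la x_0,\dots,x_h\ra_c=\sum_{i=1}^h(-1)^i\la x_0,\dots,x_{i-1}\ra_{|x_i|}\la x_i,\dots,x_h\ra_c .
$$

{\it Step 3.} Consider the pairs $(x,c)$ with $|*|\le c<|x|$. Say that $(x,c)$ is {\it linked} to $(y,c')$ if
$y<x$ and $|y|=c$. Encode $\la x_0,\dots,x_h\ra_c$ by the sequence
$$
 (x_0,|x_1|),\ (x_1,|x_2|),\ \dots,\ (x_h,c).
$$
This identifies the generators of $E^1$ with the nonempty sequences in which every pair is linked to the next one.
A word in $E^1$ is then an arbitrary sequence of pairs together with a subset of its links between neighbours,
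namely the links lying inside the generators. The homological degree is the size of this subset, and $d''$ removes
its elements one at a time with alternating signs.

Thus $(E^1,d'')$ is a direct sum over the sequences of pairs. A sequence with $l>0$ links contributes
the augmented chain complex of a simplex with $l$ vertices, which is acyclic. A sequence without links
contributes $k$ in homological degree zero. So $E^2$ is concentrated in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ext}]
By Proposition~\ref{p-model}, the map $D\to A(\Gamma)$ is a quasi-isomorphism.
For connected weight graded algebras and coalgebras, a map $\Omega C\to A$ from the cobar construction is a
quasi-isomorphism if and only if the adjoint map of coalgebras $C\to BA$ to the bar construction is
one~\cite[Theorem~2.3.1]{lv}. Taking $C=\mathcal E^*$ and dualizing, we get an isomorphism of bigraded algebras
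$\ext_{A(\Gamma)}(k,k)\simeq H(\mathcal E)$. Finally, $\Delta$ is a cone, so
$H^p(\Delta,\Delta_{<j})\simeq\tH^{p-1}(\Delta_{<j})$.
\end{proof}

\subsection{Posets without a least element}

The additive part of Theorem~\ref{t-ext} holds under a weaker assumption.

\begin{prop}
\label{p-h1}
If $\Delta$ is connected and $H^1(\Delta)=0$, then
$\tor^{A(\Gamma)}_{p,j}\simeq\tH_{p-1}(\Delta_{<j})$ for all $j\ge1$.
\end{prop}

\begin{proof}
Fix $J\ge1$ and $v\in\Gamma$. Form $\widehat\Gamma$ by adjoining a least element $*$ with
$|x|-|*|\ge J$ for all $x\in\Gamma$. Let $\Phi$ be the free algebra on generators $q_1,\dots,q_J$, where $\deg q_j=j$.
We claim that the map from the free product
$$
 A(\Gamma)*\Phi\to A(\widehat\Gamma),\qquad q_j\mapsto p^{(j)}_{v*},
$$
is an isomorphism in degrees at most $J$. It is enough to show that it induces a bijection on graded homomorphisms to
every connected graded algebra $R$ with $R_{>J}=0$.

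The polynomials $1+\sum_{j=1}^J r_jt^j$ with $r_j\in R_j$ form a group $\mathcal G$.
A homomorphism $A(\Gamma)\to R$ gives a $\mathcal G$-valued $1$-cocycle $(P_{xy})$ on $\Delta$.
Its holonomy $\pi_1(\Delta,v)\to\mathcal G$ is trivial: otherwise the first nonvanishing coefficient would be a nonzero
homomorphism $\pi_1(\Delta,v)\to R_j$, contrary to $H^1(\Delta)=0$.
So every choice of $P_{v*}\in\mathcal G$ extends uniquely to a family $P_{x*}\in\mathcal G$ with
$P_{x*}=P_{xy}P_{y*}$. The conditions $\deg P_{x*}\le|x|-|*|$ hold automatically. This proves the claim.

Let $1\le j\le J$. The groups $\tor_{p,j}$ depend only on the components of degree at most $J$,
and they are additive for free products. The chains of $\widehat\Gamma$ of span less than $j$ form the
disjoint union of $\Delta_{<j}$ and the point $*$. Hence Theorem~\ref{t-ext} gives
$$
 \tor^{A(\Gamma)}_{p,j}\oplus\tor^\Phi_{p,j}\simeq\tH_{p-1}(\Delta_{<j}\sqcup\{*\}).
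$$
On the left $\Phi$, and on the right the extra point, contribute one dimension for $p=1$ and nothing otherwise.
Since $J$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The algebra $A(\Gamma)$ and the intervals of $\Gamma$}

\begin{proof}[Proof of Theorem~\ref{t-kos} and Corollary~\ref{c-gd}]
Assume that $\Delta$ is connected and $H^1(\Delta)=0$; this covers the case of a least element.
Sorting the chains of span $j\ge1$ by their endpoints, we obtain
$$
 M_{p,j}:=H_p(\Delta_{<j+1},\Delta_{<j})\simeq\bigoplus_{y<x,\ |x|-|y|=j}\tH_{p-2}((y,x)).
$$
By Proposition~\ref{p-h1}, the homology sequence of this pair of complexes reads
\begin{equation}
\label{e-les}
 \tor_{p+1,j+1}\to M_{p,j}\to\tor_{p,j}\to\tor_{p,j+1},
\end{equation}
where $\tor=\tor^{A(\Gamma)}$. Moreover, $\tor_{p,j}\simeq\tH_{p-1}(\Delta)$ for all large $j$.
We draw two conclusions from~(\ref{e-les}).

(a) If $M_{p,j}\ne0$, then $\tor_{p,j}\ne0$ or $\tor_{p+1,j+1}\ne0$.

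(b) If $\tH_*(\Delta)=0$ and $\tor_{p,j}\ne0$, then $M_{p,j'}\ne0$ for some $j'\ge j$. Indeed, one can take
the largest $j'$ with $\tor_{p,j'}\ne0$.

Suppose that $A(\Gamma)$ is Koszul. Taking $j$ large, we get $\tH_*(\Delta)=0$. By (a), $M_{p,j}=0$ for $p\ne j$,
that is, $\Gamma$ is Cohen--Macaulay. Conversely, suppose that these two conditions hold and $\tor_{p,j}\ne0$.
By (b), $p=j'\ge j$, so $p=j$. This proves the theorem.

If $\Gamma$ has a least element, then (a) and (b) show that the largest $p$ with $\tor_{p,*}\ne0$ equals
the largest $p$ with $M_{p,*}\ne0$. The first of these numbers is the global dimension.
\end{proof}

The assumption $H^1(\Delta)=0$ cannot be omitted. If $\Gamma$ has two layers and its Hasse diagram is a cycle,
then $A(\Gamma)$ is a free algebra, hence Koszul, while $\Delta$ is a circle.

\section{The algebra $Q_n$}

\subsection{Groebner basis of $Q_n$}

By~\cite[Propositions~1.2.3 and~1.2.7]{grw}, the degree one component of $Q_n$ has a basis
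$u_C$, $\es\ne C\subset I_n$, such that
$$
 x_{B,i}=\sum_{i\in C\subset B\cup i}u_C .
$$
For distinct $i,j\in S\subset I_n$, put
$$
 \rho_S(i,j)=\sum_{\substack{B\cup C=S\\ i\in C,\ j\notin C}}u_Bu_C-
             \sum_{\substack{B\cup C=S\\ j\in C,\ i\notin C}}u_Bu_C .
$$
The quadratic relation $x_{N\cup i,j}x_{N,i}-x_{N\cup j,i}x_{N,j}$ is the sum of the $\rho_S(i,j)$ over
$\{i,j\}\subset S\subset N\cup\{i,j\}$. By M\"obius inversion, the elements $\rho_S(i,j)$ are defining relations of $Q_n$.

Give $u_C$ the {\it weight} $|C|$. The terms of lowest weight in $\rho_S(i,j)$ are those with $B\cap C=\es$.
They have weight $|S|$, and their sum is the Lie element
$$
 \lambda_S(i,j)=\sum_{i\in C\subset S\sm j}[u_{S\sm C},u_C].
$$

Choose a total order on the generators such that $u_C\succ u_{C'}$ whenever $\max C<\max C'$, or $\max C=\max C'$ and
$|C|>|C'|$. Compare words first by length. Among words of equal length, the one of {\it smaller} weight is
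the greater, and the remaining ties are broken lexicographically from the right. This order is Noetherian and multiplicative.

\begin{prop}
\label{p-gb}
The elements $\rho_S(i,j)$, where $i<j$ are consecutive elements of $S$, form a Groebner basis of $Q_n$.
Their leading monomials are all the words $u_Bu_C$ with $\min B>\max C$.
\end{prop}

\begin{proof}
The words of lowest weight in $\rho_S(i,j)$ are $u_{S\sm C}u_C$, where $C$ contains exactly one of $i,j$.
Such a set has $\max C\ge i$, and the largest one with $\max C=i$ is $C=\{s\in S: s\le i\}$.
This gives the leading monomials.

The {\it normal} words, those containing none of these monomials, span $Q_n$. Their generating function is
$1/\sum_m c_m(-z)^m$, where $c_m$ counts the words of length $m$ in which every two adjacent letters form a
leading monomial (see~\cite[Ch.~2]{pp}). For $m\ge1$, such a word is a set $S$ cut into $m$ consecutive blocks. Therefore,
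$$
 \sum_m c_m(-z)^m=1-z\sum_{S\ne\es}(1-z)^{|S|-1}=\frac{1-z(2-z)^n}{1-z}.
$$
By~\cite{ggrsw}, the Hilbert series of $Q_n$ is $(1-z)/(1-z(2-z)^n)$. So the normal words are linearly independent.
\end{proof}

\subsection{The algebra $Q_n$ embeds in the free skew field}

Let $\mathfrak f$ be the free Lie algebra on the $u_C$, and let $L$ be its quotient by the elements $\lambda_S(i,j)$.
For graphs, a degeneration to an enveloping algebra was used in~\cite{pi2} to exclude zero divisors.
To make the degeneration commutative, we combine the weight with a commutator filtration in the spirit of~\cite{kap}.

\begin{prop}
\label{p-val}
There is a descending filtration $Q_n=F^0\supset F^1\supset\cdots$ with $F^aF^b\subset F^{a+b}$ and $\bigcap_aF^a=0$,
whose associated graded algebra is the symmetric algebra $S(L)$.
\end{prop}

\begin{proof}
If $y\in\mathfrak f$ is homogeneous of degree $m$ and weight $w$, put $v(y)=2w+m-1$. Then
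$v([y,y'])=v(y)+v(y')+1$. Let $F^a\subset Q_n$ be spanned by the images of the products $y_1\cdots y_s$ of
such elements with $\sum v(y_i)\ge a$. This is a multiplicative filtration by graded subspaces, and $F^a$ vanishes in
degree $m$ for $a>(2n+1)m$.

The associated graded algebra $\gr_FQ_n$ is generated by the classes of the elements $y$ in $F^{v(y)}/F^{v(y)+1}$.
These classes commute, by the formula for $v([y,y'])$. Hence $[F^a,F^b]\subset F^{a+b+1}$, and there is a
surjection $S(\mathfrak f)\to\gr_FQ_n$ which preserves the degree.

We claim that it factors through $S(L)$. We have $v(\lambda_S(i,j))=2|S|+1$. In $Q_n$, the element
$\lambda_S(i,j)$ equals a combination of words $u_Bu_C$ of weight at least $|S|+1$, so it lies in $F^{2|S|+2}$.
Next, if the image of $y$ lies in $F^{v(y)+1}$, then the image of $[u_C,y]$ lies in
$F^{2|C|+v(y)+2}=F^{v([u_C,y])+1}$. By induction, the Lie ideal generated by the $\lambda_S(i,j)$ maps to zero, as claimed.

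The elements $\lambda_S(i,j)$ have the same leading monomials as the $\rho_S(i,j)$, so the normal words span $U(L)$.
By the Poincar\'e--Birkhoff--Witt theorem and Proposition~\ref{p-gb}, in each degree $m$ we get
$$
 \dim S(L)_m=\dim U(L)_m\le\dim(Q_n)_m=\dim(\gr_FQ_n)_m .
$$
Thus the surjection $S(L)\to\gr_FQ_n$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-qn}]
The first statement is Proposition~\ref{p-gb}. By a theorem of Cohn (\cite{c1}; see also~\cite[\S2.6]{c2} and~\cite{li}),
a ring with a separated $\Z$-filtration whose associated graded ring is an Ore domain embeds in a skew field.
Since $S(L)$ is a commutative domain, there is an embedding $\iota:Q_n\to K$ into some skew field. In particular, $Q_n$ is a domain.

Let $\mathcal F$ be the free skew field on $x_1,\dots,x_n$, and let $\alpha:Q_n\to\mathcal F$ be the homomorphism
of~\cite{grw}, for which $\alpha(x_{\es,i})=x_i$. By the universal property of $\mathcal F$~\cite{c2}, the map
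$k\la x_1,\dots,x_n\ra\to K$, $x_i\mapsto\iota(x_{\es,i})$, extends to a homomorphism $\varphi:\mathcal R\to K$ on a local
subring $\mathcal R\subset\mathcal F$, whose kernel is the set of nonunits of $\mathcal R$.

We show by induction on $|B|$ that $\alpha(x_{B,j})\in\mathcal R$ and $\varphi\alpha(x_{B,j})=\iota(x_{B,j})$.
This is clear for $B=\es$. For the inductive step, put $\delta=x_{B,j}-x_{B,i}$. The defining relations give
$$
 x_{B\cup i,j}\,\delta=\delta\,x_{B,j}.
$$
The element $\delta$ is nonzero, since it involves $u_{\{j\}}$. So $\varphi\alpha(\delta)=\iota(\delta)\ne0$, and
$\alpha(\delta)$ is a unit of $\mathcal R$. Hence $\alpha(x_{B\cup i,j})=\alpha(\delta)\alpha(x_{B,j})\alpha(\delta)^{-1}$
lies in $\mathcal R$, and $\varphi$ sends it to $\iota(x_{B\cup i,j})$.
Thus $\varphi\alpha=\iota$, and $\alpha$ is injective.
\end{proof}

\section{Algebras associated to graphs}

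For a simplicial complex $G$ on $I_n$, the algebra $Q(G)$ is the quotient of $Q_n$ by the generators $u_C$ with
$C\notin G$~\cite{ggr}. Let $G=K_{3,3,3}$, with parts $X,Y,Z$. We will show that $\tor^{Q(G)}_{4,5}\ne0$.

\begin{proof}[Proof of Theorem~\ref{t-graph}]
{\it Step 1: two consequences of the relations.}
Let $|S|=4$ and $i\in S$, and put $\kappa_m=[u_{S\sm\{i,m\}},u_{im}]$ for $m\in S\sm i$.
The relations $\rho_S(i,j)$ say that the sum of any two of these three elements is zero.
One of them vanishes because $G$ contains no $K_4$, so all of them do. Thus

(a) the generators of disjoint edges commute.

\noindent For $S=\{i,j,l\}$, the relation $\rho_S(i,j)$ shows that

(b) $[u_{jl},u_i]-[u_{il},u_j]$ is a polynomial in the generators of the edges contained in $S$.

{\it Step 2: a cycle.}
Partition the nine vertices into a triangle $T$ and three edges $e_X,e_Y,e_Z$, where the subscript names the part
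which the edge does not meet. Choose $i_0\in T$, and put $b=[u_{T\sm i_0},u_{i_0}]$.
We claim that $b$ commutes with $u_e$ for each $e\in\{e_X,e_Y,e_Z\}$.

Write $e=\{j,l\}$, and let $i$ be the vertex of $T$ in the same part as $l$. By (a) and (b), the difference
$b-[u_{T\sm i},u_i]$ commutes with $u_e$. Since $u_{il}=0$, (b) shows that $[u_e,u_i]$ is a polynomial in the
generators of the edges in $e\cup i$. Hence, by (a),
$$
 [u_e,[u_{T\sm i},u_i]]=[u_{T\sm i},[u_e,u_i]]=0,
$$
which proves the claim. So the four elements $u_{e_X},u_{e_Y},u_{e_Z},b$ commute pairwise.
Their antisymmetrized tensor product $\zeta$ is therefore a cycle in the bar complex of $Q(G)$, of homological degree $4$
and internal degree $5$. It remains to show that $\zeta$ is not a boundary.

{\it Step 3: passage to a Lie algebra.}
Let $\mathfrak g$ be the two-step nilpotent Lie algebra with basis $a_e,c_v,c_{T'}$, indexed by the edges, vertices, and
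triangles of $G$. Its only nonzero brackets are $[a_e,c_v]=-[c_v,a_e]=c_{e\cup v}$, where $e\cup v$ is a triangle.
It is $\Z^9$-graded by the vertices. Let $R$ be the quotient of $U(\mathfrak g)$ by all components whose multidegree
is not squarefree.

The assignment $u_e\mapsto a_e$, $u_v\mapsto c_v$ defines a homomorphism $Q(G)\to R$. Indeed, the words $u_Bu_C$ with
$B\cap C\ne\es$ go to zero. So do the elements $\lambda_S(i,j)$: if $S$ is a triangle, the image is $c_S-c_S$, and otherwise
every bracket vanishes.

The image of $\zeta$ has multidegree $(1,\dots,1)$, where the bar complexes of $R$ and $U(\mathfrak g)$ coincide.
Antisymmetrization is a quasi-isomorphism from the Chevalley--Eilenberg complex $\Lambda\mathfrak g$ to the bar complex of
$U(\mathfrak g)$~\cite[Ch.~XIII]{ce}. So it suffices to show that $a_{e_X}\wedge a_{e_Y}\wedge a_{e_Z}\wedge c_T$
is not a boundary in $\Lambda\mathfrak g$.

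{\it Step 4: a cocycle.}
We work in multidegree $(1,\dots,1)$. Let $\psi$ be the functional on $\Lambda^4\mathfrak g$ which takes the value $1$ on
$a_{f_X}\wedge a_{f_Y}\wedge a_{f_Z}\wedge c_{T'}$ for every partition $(T',f_X,f_Y,f_Z)$ as in Step~2, and vanishes on
the other basis monomials. Only monomials with four factors $a_f$ and one factor $c_v$ can have a boundary on which $\psi$ is nonzero.

Suppose that $v\in X$. Counting the vertices in each part shows that two of the four edges, say $f$ and $f'$, miss $X$, while the
other two, $f_Y$ and $f_Z$, miss $Y$ and $Z$ respectively. Only $f$ and $f'$ form triangles with $v$. So the boundary of
$a_f\wedge a_{f'}\wedge a_{f_Y}\wedge a_{f_Z}\wedge c_v$ is
$$
 \pm\bigl(a_{f'}\wedge a_{f_Y}\wedge a_{f_Z}\wedge c_{f\cup v}-a_f\wedge a_{f_Y}\wedge a_{f_Z}\wedge c_{f'\cup v}\bigr),
$$
and $\psi$ vanishes on it. The cases $v\in Y$ and $v\in Z$ are the same, with $a_f\wedge a_{f'}$ in place of
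$a_{f_Y}$ or $a_{f_Z}$. Thus $\psi$ vanishes on all boundaries, and it takes the value $1$ on our cycle.
\end{proof}

\section{Addition}

By results of Polo and Woodcock~\cite{po,wo}, Cohen--Macaulay ranked posets are exactly those with Koszul incidence algebra.
So for a ranked poset with a least element, Theorem~\ref{t-kos} and~\cite{sh} show that $A(\Gamma)$, $\gr A(\Gamma)$, and
the incidence algebra are Koszul simultaneously.
The filtration of $\Delta$ by span is of the kind studied in blurred magnitude homology~\cite{ot}.
The relations $\lambda_S(i,j)$ are the Losev--Manin commutativity equations. The twisted associative algebra which they define
was shown to be Koszul in~\cite{dst}.

Theorem~\ref{t-graph} rules out the expected answer to Retakh's question. We do not obtain a classification of the complexes $G$,
or even of the graphs, for which $Q(G)$ is Koszul.

\end{document}
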